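\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\def\m{\mathsf m}
\def\k{\mathsf k}
\def\n{\mathsf n}
\def\af{\mathbf a}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\ot{\otimes}
\def\ep{\varepsilon}

\begin{document}

\title{Leading coefficients of the Kazhdan--Lusztig polynomials for
the affine Weyl groups of types $\tilde B_2$ and $\tilde G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all leading coefficients $\mu(u,w)$ of the
Kazhdan--Lusztig polynomials for the affine Weyl groups of types
$\tilde B_2$ and $\tilde G_2$. This completes the problem in rank two.
The coefficients joining different two-sided cells are obtained as sums
of residues, and the answers are short formulas in Weyl characters. The
largest value of $\mu(u,w)$ is $4$ in type $\tilde B_2$ and $20$ in
type $\tilde G_2$.
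\end{abstract}

\section*{}
The leading coefficients $\mu(u,w)$ of a Coxeter group $W$ are the edge
weights of its $W$-graph, and they govern the recursion for the
Kazhdan--Lusztig polynomials [KL1]. Even for affine Weyl groups of rank
two they have been known only in part.

Lusztig studied some of them for type $\tilde B_2$ in [L3]. Scott and Xi
gave a formula for pairs in the lowest two-sided cell $c_0$ of any affine
Weyl group [SX]. In [W1], Wang computed $\mu(u,w)$ in type $\tilde B_2$
for $u\notin c_0$, and left open the pairs with $u\in c_0$ and
$w\notin c_0$. Type $\tilde A_2$ is settled in [W2]. For type
$\tilde B_2$, Batistelli, Bingham and Plaza [BBP] found formulas for the
Kazhdan--Lusztig basis elements in the two lower cells, and conjectured
formulas for the cell of $\af$-value $1$. For type $\tilde G_2$, Guo, Ma
and Zheng treated the pairs in $c_0\times c_0$ [GMZ].

We prove the following.

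(1) In types $\tilde B_2$ and $\tilde G_2$, the value $\mu(u,w)$ is given
by an explicit formula for every pair $(u,w)$. See Theorem 4.1 for pairs
in the same two-sided cell, and Theorems 5.1, 6.2 and 6.3 for the others.

(2) The maximum of $\mu(u,w)$ is $4$ in type $\tilde B_2$ and $20$ in type
$\tilde G_2$ (Theorem 7.1). Both are attained at pairs with $u\in c_0$ and
$w\notin c_0$. The values found in [W1] are at most $3$.

(3) The vanishing asserted in [W1, Remark 8.3(2)] does not hold
(Remark 5.2).

The method is as follows. Divide the matrix of $C_w$ on the module of a
lower cell by the Gram matrix of that module. The quotient is a rational
function of $q^{1/2}+q^{-1/2}$ which vanishes at infinity, and the sum of
its residues is the matrix of leading coefficients. Each residue is read
off from a smaller module. We build on Lusztig's ring $J$ [L2], on
Springer's formula for $\mu$ (see [X1, SX]), and on Xi's description of
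the based rings [X2, X3]. In Section 4 we also expand the Plancherel
formula for large $q$, an idea taken from Guilhot and Parkinson [GP1, GP2].

\section{Preliminaries}

\subsection{Notation and basic facts}
Let $W$ be an irreducible affine Weyl group with simple reflections $S$,
and $\tilde W=\Omega\ltimes W$ the extended group. Let $W_0$ be the finite
Weyl group and $w_0$ its longest element. Our conventions are those of
[W1]. Put
$$v=q^{1/2},\qquad \xi=v+v^{-1},\qquad p_{u,w}=v^{l(u)-l(w)}P_{u,w}(v^2),$$
so that $C_w=\sum_u p_{u,w}v^{-l(u)}T_u$. Then $\mu(u,w)$ is the
coefficient of $v^{-1}$ in $p_{u,w}$. We shall compute
$\tilde\mu(u,w)=\mu(u,w)+\mu(w,u)$, which equals $\mu(u,w)$ when
$l(u)<l(w)$.

The $\mathbb Z[\xi]$-span of the $C_w$ is a ring $\cH$, with an
anti-involution $C_w^\flat=C_{w^{-1}}$. Write
$C_xC_y=\sum_z h_{x,y,z}C_z$, let $\tau(h)$ be the coefficient of $T_e$ in
$h$, and let $\cL(w)$ be the left descent set of $w$. The following facts
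are in [KL1, L1, L2]. They hold for $\tilde W$ as well.

\noindent(a) For $\sigma\in S$, the product $C_\sigma C_w$ is $\xi C_w$ if
$\sigma\in\cL(w)$, and $\sum_{u:\,\sigma\in\cL(u)}\tilde\mu(u,w)C_u$
otherwise. We have $\tilde\mu(u,w)=\tilde\mu(u^{-1},w^{-1})$, and this is
zero if $l(w)-l(u)$ is even.

\noindent(b) If $\sigma\in\cL(w)\setminus\cL(u)$ and $\mu(u,w)\ne0$, then
$u=\sigma w$.

\noindent(c) $\tau(C_wC_{u^{-1}})=\sum_zp_{z,u}p_{z,w}
=\delta_{u,w}+\tilde\mu(u,w)v^{-1}+O(v^{-2})$.

\noindent(d) $h_{x,y,z}\in\mathbb N[v,v^{-1}]$ is zero unless
$z\le_{LR}x,y$. Its degree is at most $\af(z)$, with equality only if
$x,y,z$ lie in one two-sided cell. Also $\deg p_{e,z}\le-\af(z)$. Equality
holds exactly for the distinguished involutions, and then the top
coefficient is $1$.

\noindent(e) Let $c$ be a two-sided cell, and let $d$ run over its
distinguished involutions. The based ring $J_c$ has basis $t_w$
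$(w\in c)$, unit $\sum t_d$, and anti-involution $t_w^\flat=t_{w^{-1}}$.
The coefficients of the $t_d$ in $t_wt_{u^{-1}}$ add up to $\delta_{u,w}$.
There is a homomorphism $\phi_c:\cH\to J_c[\xi]$ with
$\phi_c(C_x)t_y=\sum_{z\in c}h_{x,y,z}t_z$ for all $y\in c$.

Put $G_c=\phi_c(\sum C_d)$. From (e) and its image under $\flat$ we get
\begin{equation}\label{gram}
G_c^\flat=G_c,\qquad \phi_c(C_w)=t_wG_c\ \ (w\in c),\qquad
G_c\phi_c(h)=\phi_c(h^\flat)^\flat G_c .
\end{equation}
Define $\Gamma_c\in J_c$ by
$G_c=\xi^{\af(c)}+\Gamma_c\xi^{\af(c)-1}+\cdots$. For any $w$ we form the
possibly infinite sum
$$M_c(w)=\sum_{u\in c}\tilde\mu(u,w)t_u .$$

\subsection{The two-sided cells in rank two}
Let $S=\{r,s,t\}$, with $rt=tr$ and $W_0=\langle s,t\rangle$. We have
$(rs)^4=(st)^4=e$ in type $\tilde B_2$, and $(rs)^3=(st)^6=e$ in type
$\tilde G_2$. By [L1, \S11] the two-sided cells are $\{e\}$, $c_1$, $c_2$,
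$c_3$ (in type $\tilde G_2$ only) and $c_0$, with $\af$-values $0,1,2,3$
and $l(w_0)$. The cell $c_1$ consists of the elements $w\ne e$ with a unique
reduced expression. We regard $c_0$ as a cell of $\tilde W$. In type
$\tilde B_2$ we have $\Omega=\{e,\omega\}$, where $\omega$ exchanges $r$
and $t$. In type $\tilde G_2$ we have $\tilde W=W$.

Let $S_\lambda$ be the irreducible character of $Sp_4$ or $G_2$ with highest
weight $\lambda$. Let $x,y$ be the fundamental weights, and put $X=S_x$,
$Y=S_y$. These have dimensions $5,4$ for $Sp_4$ and $7,14$ for $G_2$. The
characters $\chi_n(z)$ of $SL_2$ are given by $\chi_0=1$, $\chi_1=z$,
$\chi_{n+1}=z\chi_n-\chi_{n-1}$.

\noindent(a) In type $\tilde B_2$, let $d_1,\dots,d_4$ be $e,r,sr,tsr$, and
put $d_{i'}=\omega d_i$. Here $x=stsr$ and $y=\omega rsr$. In type
$\tilde G_2$, let $d_1,\dots,d_{12}$ be
$$e,\ r,\ sr,\ tsr,\ stsr,\ tstsr,\ rstsr,\ td_7,\ sd_8,\ td_9,\ sd_{10},\ rd_{11}.$$
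Here $x=sd_6$ and $y=td_{11}$. The elements of $c_0$ are the
$d_i\lambda w_0d_j^{-1}$ with $\lambda$ dominant. Sending the corresponding
basis element to $S_\lambda E_{ij}$ identifies $J_{c_0}$ with a full matrix
ring over $\mathbb Z[X,Y]$ (see [X2]).

\noindent(b) The elements of $c_2$ and $c_3$ are the
$w_{ijn}=g_i\varpi^nw_Ig_j^{-1}$ with $n\ge0$, where
$$\begin{array}{l|c|c|l}
 &w_I&\varpi&g_0,g_1,\dots\\ \hline
\tilde B_2,\ c_2&rt&rts&e,\ s,\ rs,\ ts\\
\tilde G_2,\ c_2&rt&rtsts&e,\ s,\ ts,\ sts,\ tsts,\ rsts\\
\tilde G_2,\ c_3&rsr&rst&e,\ t,\ st,\ tst,\ stst,\ rstst
\end{array}$$
Sending $t_{w_{ijn}}$ to $\chi_n(z)E_{ij}$ identifies $J_c$ with a full
matrix ring over $\mathbb Z[z]$ (see [X3, Chapter 11] and [GP1, GP2]).

In all these cases $\flat$ is transposition. Through $\phi_c$, the column
vectors for $c_0,c_2,c_3$ form $\cH$-modules $V_0,V_2,V_3$. We call their
standard bases $(\m_i)$, $(\k_i)$, $(\n_i)$, and write $(b_i)$ for any one of
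them. By (\ref{gram}), $G_c$ is a symmetric bilinear form which is
\emph{invariant}, that is, every $C_\sigma$ is self-adjoint. We write $E_{ij}$
as $b_i\ot b_j$, and shorten $M_{c_0}$ to $M_0$, and so on. For example,
$\tilde\mu(d_i\lambda w_0d_j^{-1},w)$ is the coefficient of
$S_\lambda\,\m_i\ot\m_j$ in $M_0(w)$. The elements of the $i$-th row have a
common left descent set $\cL_i$.

\section{Residues related to $\mu$}

The first result holds for every affine Weyl group. It is a version of
Springer's formula. For the lowest cell, part (ii) is the formula of [SX].

\noindent{\bf Proposition 2.1} Let $c$ be a two-sided cell.\\
(i) If $\af(w)<\af(c)$, then
$\phi_c(C_w)=M_c(w)\xi^{\af(c)-1}+{}$terms of lower degree.\\
(ii) There is a formal sum $\kappa_c$ of the $t_z$ $(z\in c)$, commuting with
$J_c$, such that $M_c(w)=\Gamma_ct_w+t_w\Gamma_c+\kappa_ct_w$ for all $w\in c$.

\noindent{\bf Proof.} Let $u\in c$, and let $w$ be as in (i) or (ii). By
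1.1(c), $\tilde\mu(u,w)$ is the coefficient of $v^{-1}$ in
$\sum_zh_{w,u^{-1},z}p_{e,z}$.

Consider a term with $z$ in a cell $c'$ strictly below $c$. If $z$ is not
distinguished, the term is $O(v^{-2})$ by 1.1(d). If $z$ is distinguished,
then $\phi_{c'}(C_z)$ has degree $\af(z)$, while
$\phi_{c'}(C_w)\phi_{c'}(C_{u^{-1}})$ has degree at most $2\af(z)-2$. By
positivity $\deg h_{w,u^{-1},z}\le\af(z)-2$, so the term is again $O(v^{-2})$.

Thus $\tilde\mu(u,w)$ is the coefficient of $v^{-1}$ in the image of
$\phi_c(C_w)t_{u^{-1}}$ under $t_z\mapsto p_{e,z}$. With 1.1(d,e) this gives (i).

For (ii), let $f=\sum_{z\in c}f_zt_z$, where $f_z$ is the coefficient of
$v^{-\af(c)-1}$ in $p_{e,z}$. Since $\phi_c(C_w)=t_wG_c$, we get
$M_c(w)=t_w\Gamma_c+ft_w$. Applying $\flat$ to this identity for $w^{-1}$
gives $M_c(w)=\Gamma_ct_w+t_wf$. Take $\kappa_c=f-\Gamma_c$.\hfill$\Box$

From now on $W$ has type $\tilde B_2$ or $\tilde G_2$. For $c=c_0,c_2,c_3$ and
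$h\in\cH$ put
$$F_c(h)=\phi_c(h)G_c^{-1}.$$
We view this as a rational function of $\xi$, over an algebraically closed
field $\mathbb K$ containing the characters. It has the following properties.

\noindent(a) $F_c(h_1hh_2^\flat)=(h_1\ot h_2)F_c(h)$, by (\ref{gram}).

\noindent(b) $F_c(C_w)$ is $t_w$ for $w\in c$, and is $0$ for $\af(w)>\af(c)$.
For $\af(w)<\af(c)$ it is $M_c(w)\xi^{-1}+O(\xi^{-2})$, by Proposition 2.1.
In that case $F_c(C_w)$ is the sum of its polar parts, and \emph{$M_c(w)$ is
the sum of its residues}.

\noindent(c) Let $w_I$ be the longest element generated by any
$I\subsetneq S$, and write $C_{w_I}^2=\eta_IC_{w_I}$. Then
$\eta_I^{-1}C_{w_I}$ acts as the orthogonal projection onto the span of the
$b_i$ with $I\subseteq\cL_i$. So $F_c(C_{w_I})$ is $\eta_I$ times the inverse
of the corresponding block of $G_c$. In particular
$$F_c(C_{w_I})=\xi^{\,l(w_I)-\af(c)}\Big(\sum_{i:\,I\subseteq\cL_i}b_i\ot b_i+O(\xi^{-1})\Big).$$

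If a module $U$ carries a nondegenerate invariant symmetric form, let
$F_U(h)\in U\ot U$ be the tensor which represents the action of $h$ through
that form. For the module of a cell $c$ this is $F_c(h)$.

\noindent{\bf Lemma 2.2} Let $\xi_1,\xi_2,\ldots\in\mathbb K$ be distinct,
and let $U_p$ be a submodule of the specialization of $V_0$ at $\xi=\xi_p$.
Assume that each $U_p$ is killed by the $C_u$ with $u\in c_0\cap W$, has only
scalar endomorphisms, and carries a nondegenerate invariant symmetric form.
Assume also that $\sum_p\dim U_p=l(w_0)|W_0|$. Then for all $h\in\cH$ the
poles of $F_0(h)$ are simple and lie among the $\xi_p$, and
$$\mathop{\rm Res}_{\xi=\xi_p}F_0(h)=\nu_pF_{U_p}(h)$$
with constants $\nu_p$ independent of $h$.

\noindent{\bf Proof.} Write $G=G_{c_0}$. For $u=d_jw_0d_j^{-1}$, the element
$C_u$ acts by $E_{jj}G$. Hence $U_p\subseteq\ker G(\xi_p)$. The polynomial
$\det G$ is monic of degree $l(w_0)|W_0|$, and it vanishes at $\xi_p$ to order
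at least $\dim\ker G(\xi_p)$. So it has no other zeros, $U_p=\ker G(\xi_p)$,
and the order of vanishing is $\dim U_p$. By the Smith normal form, $G^{-1}$
has a simple pole at $\xi_p$, with residue in $U_p\ot U_p$. By (a) we have
$(h\ot1)G^{-1}=(1\ot h^\flat)G^{-1}$. So this residue represents a module
endomorphism of $U_p$, which is a scalar $\nu_p$. Now apply
$h\ot1$.\hfill$\Box$

\section{The cell modules}

\noindent{\bf Proposition 3.1} We have $C_\sigma b_j=\xi b_j$ if
$\sigma\in\cL_j$, and
\begin{equation}\label{act}
C_\sigma b_j=\sum_{i:\,\sigma\in\cL_i}\Gamma_{ij}b_i\qquad\text{if }\sigma\notin\cL_j .
\end{equation}
The sets $\cL_i$ and the nonzero entries of the symmetric matrix $\Gamma$
are as follows.

\noindent(i) Type $\tilde B_2$, $V_0$. The sets $\cL_1,\dots,\cL_4$ are
$st,rt,s,t$, and
$$\Gamma_{12}=\Gamma_{23}=\Gamma_{34}=1,\quad\Gamma_{14}=X,\quad
\Gamma_{13'}=\Gamma_{22'}=\Gamma_{24'}=\Gamma_{33'}=Y.$$
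The rest follows from the symmetry $i\leftrightarrow i'$, $r\leftrightarrow t$.

\noindent(ii) Type $\tilde B_2$, $V_2$. The sets $\cL_0,\dots,\cL_3$ are
$rt,s,r,t$, and
$$\Gamma_{01}=\Gamma_{12}=\Gamma_{13}=1,\quad\Gamma_{02}=\Gamma_{03}=\Gamma_{11}=z.$$
(iii) Type $\tilde G_2$, $V_0$. The sets $\cL_1,\dots,\cL_{12}$ are
$st$, $rt$, $rs$, $rt$, $s$, $t$, $rs$, $rt$, $s$, $t$, $s$, $r$, and
$$\begin{array}{c|l}
\Gamma_{ij}&(i,j)\\ \hline
1&(i,i+1)\text{ for }i\ne6,\ \ (5,7),\ (6,8),\ (2,10),\ (3,11)\\
X&(1,6),\ (1,9),\ (2,8),\ (3,7),\ (4,12),\ (5,11),\ (6,10),\ (7,12)\\
X+1&(3,9),\ (4,8),\ (4,10),\ (5,9)\\
Y+1&(1,11),\ (2,12)
\end{array}$$
(iv) Type $\tilde G_2$, $V_2$. The sets $\cL_0,\dots,\cL_5$ are
$rt,s,t,s,t,r$, and
$$\Gamma_{01}=\Gamma_{12}=\Gamma_{23}=\Gamma_{34}=\Gamma_{35}=1,\quad
\Gamma_{04}=\Gamma_{05}=\Gamma_{13}=\Gamma_{22}=z.$$
(v) Type $\tilde G_2$, $V_3$. The sets $\cL_0,\dots,\cL_5$ are
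$rs,rt,s,t,s,r$. We have $\Gamma_{i,i+1}=1$, $\Gamma_{05}=\chi_2(z)$, and
$$\Gamma_{02}=\Gamma_{13}=\Gamma_{15}=\Gamma_{24}=\Gamma_{11}=\Gamma_{22}=\Gamma_{33}=z.$$

\noindent{\bf Proof.} Let $\sigma\in\cL_i\setminus\cL_j$. Invariance gives
$\xi G(b_i,b_j)=G(b_i,C_\sigma b_j)$. In view of 1.1(a), the coefficient of
$\xi^{\af(c)}$ gives (\ref{act}). If also $\sigma'\in\cL_j\setminus\cL_i$,
the next coefficient and the symmetry of $G$ give
\begin{equation}\label{quad}
\sum_{k:\,\sigma\in\cL_k}\Gamma_{ik}\Gamma_{kj}=\sum_{k:\,\sigma'\in\cL_k}\Gamma_{ik}\Gamma_{kj}.
\end{equation}

By (\ref{act}), the entries with $\cL_i\ne\cL_j$ are read off from 1.1(a).
For this we need $\mu(u,w)$ for $w=g_jw_I$ or $d_jw_0$, and $u$ in the left
cell of $w$.

For $V_2$ and $V_3$, parity and 1.1(b) exclude all pairs with
$l(w)-l(u)>1$, except $(rsr,g_5rsr)$ in $c_3$. Applying
$C_rC_sC_r-C_r=C_sC_rC_s-C_s$ to $\n_3$ shows that $\mu=0$ for this pair too.

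For $V_0$ we use 1.1(a) recursively along the words $d_j$. For
$u\le d_jw_0$ in the left cell of $w_0$, this gives $P_{u,d_jw_0}=1$, except
for the following $u=d_iw_0$ in type $\tilde G_2$:
$$\begin{array}{c|l}
j&P_{d_iw_0,d_jw_0}\\ \hline
8&1+q\ (i\le4)\\
9&1+q\ (i=4,5),\quad 1+q+q^2\ (i\le3)\\
10&1+q^2\ (i=3,4),\quad 1+q^2+q^3\ (i\le2)\\
11&1+q^3\ (i=2,3),\quad 1+q^3+q^4\ (i=1)\\
12&1+q\ (4\le i\le8),\quad 1+q+q^3\ (i=3),\quad 1+q+q^3+q^4\ (i\le2)
\end{array}$$
The products $\sigma d_j$ with $\sigma\notin\cL_j$ which are not among the
$d_i$ are as follows. In type $\tilde B_2$ they are, up to symmetry,
$rd_3=d_{1'}y$, $rd_4=d_{2'}y$ and $sd_4=x$. In type $\tilde G_2$ they are
$sd_6=x$, $rd_9=d_3x$, $rd_{10}=d_4x$, $td_{11}=y$, $sd_{12}=d_7x$ and
$td_{12}=d_2y$. This yields the stated entries with $\cL_i\ne\cL_j$.

Now let $\cL_i=\cL_j$. By parity, $\Gamma_{00}=0$ for $V_2$ and $V_3$, the
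diagonal vanishes for $V_0$, and $\Gamma_{2,4}=\Gamma_{9,11}=0$ in (iii). The
other entries follow one at a time from (\ref{quad}), applied to these pairs
$(i,j)$ in order:
$$\begin{array}{ll}
\text{(i)}&(1,2'),(2,3');\\
\text{(ii)}&(0,1),(1,2),(1,3);\\
\text{(iii)}&(1,8),(2,7),(3,8),(4,9),(4,11),(5,10);\\
\text{(iv)}&(0,1),(0,3),(1,2),(1,4),(2,3),(3,4),(3,5);\\
\text{(v)}&(0,1),(1,2),(1,4),(2,3),(3,4),(4,5).
\end{array}$$
For instance, the pair $(3,8)$ in (iii) gives
$\Gamma_{2,8}+\Gamma_{4,8}=\Gamma_{3,7}+\Gamma_{3,9}$.\hfill$\Box$

Next we find the submodules needed for Lemma 2.2. In type $\tilde B_2$, let
$a,b$ be the values of $e^{\alpha/2}+e^{-\alpha/2}$ at the two long positive
roots, and $A,B$ its values at the two short ones. Then
\begin{equation}\label{B2}
\begin{gathered}
Y=a+b=AB,\qquad X=ab+1=A^2+B^2-3,\\
(a-b)^2=(A^2-4)(B^2-4).
\end{gathered}
\end{equation}
For $p\in\mathbb Z$, let $\sigma_p$ be $r,s,t,s$ according as
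$p\equiv0,1,2,3\pmod4$. A sequence $(f_p)$ in a module is called a
\emph{chain} if $C_{\sigma_p}f_p=\xi f_p$ and, for $\sigma\ne\sigma_p$, the
vector $C_\sigma f_p$ is the sum of those $f_{p\pm1}$ with
$\sigma_{p\pm1}=\sigma$.

\noindent{\bf Proposition 3.2} Let $W$ be of type $\tilde B_2$.\\
(i) Let $\ep=\pm1$, and let $(\xi,z)$ be $\ep(-a,b)$ or $\ep(-b,a)$. Then
$\k_i\mapsto K_i^\ep$ embeds $V_2$ in $V_0$, where
\begin{align*}
K_0^\ep&=\m_2+\ep\m_{2'},&K_1^\ep&=\m_1+\m_3+\ep(\m_{1'}+\m_{3'}),\\
K_2^\ep&=\m_2+\ep(z\m_{1'}+\m_{4'}),&K_3^\ep&=z\m_1+\m_4+\ep\m_{2'}.
\end{align*}
(ii) Let $(\xi,\theta)$ be $\pm(-A,B)$ or $\pm(-B,A)$, and write
$\theta=\zeta+\zeta^{-1}$. Put
\begin{equation}\label{fp}
\begin{gathered}
f_0=\m_{4'}+\m_{2'}+(\zeta+\zeta^{-1})\m_2-\xi\m_{1'},\\
f_1=\m_{3'}+\zeta\m_3+\zeta^2\m_{1'}+\zeta^{-1}\m_1,\qquad f_{p+2}=\zeta f_p',
\end{gathered}
\end{equation}
where the prime exchanges $\m_i$ and $\m_{i'}$. Then $(f_p)$ is a chain. It
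spans a submodule $U$ of dimension $4$, killed by all $C_w$ with
$\af(w)\ge2$. For a suitable form on $U$ we have
$F_U(C_s)=f_1\ot f_{-1}+f_{-1}\ot f_1$.\\
(iii) These eight submodules satisfy the hypotheses of Lemma 2.2.

\noindent{\bf Proof.} In (i) we have $Y=\ep(z-\xi)$ and $X=1-\xi z$.
Substitution in Proposition 3.1 shows that the map is a homomorphism. As
$\xi$ and $z$ are algebraically independent, $G_{c_2}$ remains invertible. By
(\ref{gram}) the specialized $V_2$ is then absolutely simple, so the map is
injective.

In (ii) we have $Y=-\xi\theta$ and $X=\xi^2+\theta^2-3$. Note that $f_{-p}$
arises from $f_p$ by $\zeta\mapsto\zeta^{-1}$. Substitution gives
$C_sf_0=f_1+f_{-1}$, $C_tf_0=0$ and $C_rf_{\pm1}=f_0$. By symmetry $(f_p)$ is a
chain. The vectors $f_0,\dots,f_3$ are independent, and $f_{p+4}=\zeta^2f_p$.
A chain is killed by $C_{rt}$, $C_{rsrs}$ and $C_{stst}$. By Proposition 3.1
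these generate the ideal spanned by the $C_w$ with $\af(w)\ge2$. The vector
$f_0$ spans $C_rU$ and generates $U$, so all endomorphisms are scalar.

Define $(f_p,f_{p'})=\gamma_{p+p'}$, where $\gamma_0=\xi$, $\gamma_{\pm1}=1$,
$\gamma_2=0$ and $\gamma_{k+4}=\zeta^2\gamma_k$. This form is nondegenerate,
since $\xi$ and $\zeta$ are algebraically independent. Through it,
$C_r,C_s,C_t$ are represented by the symmetric tensors $f_0\ot f_0$,
$f_1\ot f_{-1}+f_{-1}\ot f_1$ and $f_2\ot f_{-2}$. Hence it is invariant.
Finally, the eight values of $\xi$ are distinct, and the dimensions add up
to $32$.\hfill$\Box$

In type $\tilde G_2$, let $\Pi$ be the set of the six pairs
$$(a,b)=\pm(e^{\alpha/2}+e^{-\alpha/2},\ e^{\beta/2}+e^{-\beta/2}),$$
where $\alpha$ is a long root and $\beta$ is a short root orthogonal to it.
For each such pair,
\begin{equation}\label{G2}
X=ab+\chi_2(b),\qquad Y=\chi_2(a)+\chi_2(b)+a\chi_3(b).
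\end{equation}

\noindent{\bf Proposition 3.3} Let $W$ be of type $\tilde G_2$, and let
$(a,b)\in\Pi$.\\
(i) At $(\xi,z)=(-a,b)$, the map $\n_i\mapsto N_i$ embeds $V_3$ in $V_0$, where
\begin{align*}
N_0&=\m_7+b\m_3,\\
N_1&=\m_8+b(\m_4+\m_2),\\
N_2&=\m_9+b(\m_5+\m_3+\m_1),\\
N_3&=\m_{10}+b(\m_6+\m_4)+\chi_2(b)\m_1,\\
N_4&=\m_{11}+b\m_5+(\chi_3(b)+a)\m_1,\\
N_5&=\m_{12}+b(\m_7+\m_4)+\m_3+(\chi_3(b)+a)\m_2.
\end{align*}
(ii) At $(\xi,z)=(-b,a)$, the map $\k_i\mapsto K_i$ embeds $V_2$ in $V_0$, where
\begin{align*}
K_0&=\m_8+b\m_4+a\m_2,\\
K_1&=\m_9+\m_7+b\m_5+(a+b)\m_3+a\m_1,\\
K_2&=\m_{10}+\m_8+b\m_6+(a+b)\m_4+b\m_2+\chi_2(b)\m_1,\\
K_3&=\m_{11}+\m_9+(a+b)\m_5+b\m_3+(a\chi_2(b)+b)\m_1,\\
K_4&=\m_{10}+a\m_6+b\m_4+\chi_2(a)\m_1,\\
K_5&=\m_{12}+\m_8+(a+b)(\m_7+\m_4)+(1+ab)\m_3+(a\chi_2(b)+b)\m_2.
\end{align*}
(iii) These twelve submodules satisfy the hypotheses of Lemma 2.2.\\
(iv) At $\xi=-z$, the map $\k_i\mapsto\ell_i$ is a homomorphism $V_2\to V_3$,
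where $\ell_0,\dots,\ell_5$ are
$$\n_1,\quad\n_0+\n_2,\quad\n_1+\n_3,\quad\n_2+\n_4,\quad\n_3,\quad z\n_0+\n_1+\n_5.$$

\noindent{\bf Proof.} That the three maps commute with $C_r,C_s,C_t$ is a
substitution in Proposition 3.1, using (\ref{G2}). For example,
$$C_tN_4=\m_{10}+b(\m_6+\m_4)+\big(Y+1-a\chi_3(b)-a^2\big)\m_1=N_3.$$
Simplicity and injectivity in (i) and (ii) follow as in Proposition 3.2(i).
The twelve values of $\xi$ are distinct, and the dimensions add up to
$72$.\hfill$\Box$

\section{Computing $\mu(u,w)$ for $\af(u)=\af(w)$}

By 1.1(b), $\tilde\mu(e,w)$ is $1$ for $w\in S$ and $0$ otherwise, so we
ignore the cell $\{e\}$. Part (i) of the next theorem and the case of $c_2$ in
type $\tilde B_2$ are in [W1]. For $c_0$ see [SX, GMZ].

\noindent{\bf Theorem 4.1} (i) For $u<w$ in $c_1$, $\mu(u,w)$ is $1$ if
$l(w)-l(u)=1$, and $0$ otherwise.\\
(ii) Let $c$ be $c_0$, $c_2$ or $c_3$, and let $w\in c$. Then
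$M_c(w)=\Gamma t_w+t_w\Gamma+\kappa t_w$, with $\Gamma$ as in
Proposition 3.1 and
$$\kappa=\begin{cases}
z&\text{for $c_2$ in type }\tilde B_2,\\
\chi_3(z)&\text{for $c_3$ in type }\tilde G_2,\\
0&\text{otherwise.}\end{cases}$$

\noindent{\bf Proof.} (i) If $u$ and $w$ have the same first letter and the
same last letter, then $l(w)-l(u)$ is even. Otherwise apply 1.1(b) on the
left or on the right.

(ii) The element $\kappa_c$ of Proposition 2.1 commutes with all matrices, so
it is scalar. For $c_0$ it is $\sum_\lambda\mu(w_0,\lambda w_0)S_\lambda$. This
is zero, because translations in $W$ have even length. For the other cells it
is $\sum_n\mu(w_I,\varpi^nw_I)\chi_n(z)$.

We use the Plancherel theorem [O], written out for rank two in [P]. For real
$v>1$, it expresses $\tau$ as an integral, with positive measure, of the
characters of the following modules:

(1) the unitary principal series;

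(2) for one root $\alpha$ of each length, the modules induced from the unitary
twists of the Steinberg module of $\alpha$;

(3) finitely many discrete series.

\noindent In (2) the central character is given by $e^{\alpha/2}=v$ and
$e^{\beta/2}=\zeta$, where $\beta$ is a root orthogonal to $\alpha$ and
$|\zeta|=1$. Up to a factor depending only on $v$, the density on this circle is
\begin{equation}\label{dens}
\prod_{\gamma\ne\pm\alpha}\frac{1-e^\gamma}{1-v^{-2}e^\gamma},
\end{equation}
where $\gamma$ runs over the roots. The modules (3) belong to the regular and
subregular nilpotent classes. They are therefore killed by the $C_w$ with
$\af(w)\ge2$ (see [KL2, L4], and also [GP1, GP2]).

The specializations of $V_0$ have the characters of the principal series. At a
generic point with $e^\alpha=v^2$ there are two composition factors, and the
one killed by $C_{w_0}$ is the module in (2). So the series (2) are the
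submodules of Propositions 3.2 and 3.3, with $z=-\zeta-\zeta^{-1}$ for $V_2$
and $V_3$. Hence, for $w\in c$,
$$p_{e,w}=\tau(C_w)=\sum_{c'}\int\mathop{\rm tr}\phi_{c'}(C_w)\,dm_{c'},$$
where $c'$ runs over $c$ and the cells below it.

Apply this formula to the element $w_I$ or $w_0$ of $c'$. All terms are then
nonnegative, so $m_{c'}$ has mass $O(v^{-2\af(c')})$ as $v\to\infty$. By
Proposition 2.1(i), for fixed $w\in c$ the terms with $c'\ne c$ are
$O(v^{-\af(c)-2})$. For $w=\varpi^nw_I$ we have
$\mathop{\rm tr}\phi_c(C_w)=\eta_I\chi_n(z)$ and
$p_{e,w}=v^{-\af(c)}p_{w_I,w}$. Dividing by the case $n=0$, we see that
$p_{w_I,w}$ is the mean of $\chi_n(z)$ for $m_c$, up to $O(v^{-2})$.

In (\ref{dens}) the roots $\pm\beta$ give $|1-\zeta^2|^2(1+O(v^{-2}))$. An
$\alpha$-string of roots with values
$v^k\zeta^j,v^{k-2}\zeta^j,\dots,v^{-k}\zeta^j$ gives
$$\frac{1-v^k\zeta^j}{1-v^{-k-2}\zeta^j}=-v^k\zeta^j\big(1-v^{-k}\zeta^{-j}+O(v^{-2})\big).$$
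The strings have $k=1$, $j=\pm1$ for $c_2$ in type $\tilde B_2$; $k=1$,
$j=\pm1,\pm3$ for $c_3$; and $k=3$, $j=\pm1$ for $c_2$ in type $\tilde G_2$.
So the density is proportional to
$|1-\zeta^2|^2(1+\kappa v^{-1}+O(v^{-2}))$, with $\kappa$ as stated. The
orthogonality of the $\chi_n$ finishes the proof.\hfill$\Box$

\section{Computing $\mu(u,w)$ for $\af(u)\ne\af(w)$ in type $\tilde B_2$}

For $p,p'\in\mathbb Z$, let $[p,p']$ be the product
$\sigma_p\cdots\sigma_{p'}$, the index moving by steps of one from $p$ to $p'$.
As an exception, put $[p,p]=\sigma_ps\sigma_p$ for even $p$. The cell $c_1$
consists of these elements together with $r$ and $t$. In this section
$\ell_p\in V_2$ denotes $\k_0+\k_2$, $\k_1$ or $\k_0+\k_3$, according as
$\sigma_p$ is $r$, $s$ or $t$.

We need two $\mathbb Z$-linear maps, which we apply to matrices entry by
entry. The map $\Delta$ sends $\chi_k(z)$ to $S_{(k-1)y}$ for $k\ge1$, and
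sends $1$ to $0$. The map $\Lambda$ sends $(-\xi)^k\zeta^j$, for $0\le k\le2$,
to $\Lambda_{k,|j|}$. Here $\Lambda_{k,j}=0$ if $j+k$ is odd, and
\begin{gather*}
\Lambda_{0,2n}=\sum_{0\le i\le n-2}S_{ix},\qquad
\Lambda_{1,2n+1}=\sum_{0\le i\le n-2}S_{ix+y},\\
\Lambda_{2,2n}=\delta_{n,0}+\Lambda_{0,2n}+\sum_{0\le i\le n-3}S_{ix+2y}.
\end{gather*}

\noindent{\bf Theorem 5.1} (i) We have $M_2([p,p'])=\ell_p\ot\ell_{p'}$,
unless $p=p'$ is even. Also
$$M_2(r)=\k_0\ot\k_0+\k_2\ot\k_2,\qquad M_2(rsr)=\k_0\ot\k_2+\k_2\ot\k_0 ,$$
and the same holds for $t$ and $tst$ with $\k_3$ in place of $\k_2$.\\
(ii) For $w_{ijn}\in c_2$ and $u\in c_0\cap W$, the value
$\tilde\mu(u,w_{ijn})$ is the coefficient of $t_u$ in
$\Delta(\chi_n(z)K_i^+\ot K_j^+)$.\\
(iii) We have $M_0(r)=M_0(t)=0$ and
$$M_0([p,p'])=\Lambda(f_p\ot f_{-p'}),$$
where $f_p$ is given by (\ref{fp}) with $\xi,\zeta$ as indeterminates.

\noindent{\bf Proof.} The values at $r$ and $t$ follow from Propositions 2.1(i)
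and 3.1. Let $D_{p,p'}$ be $C_{[p,p']}$, with $C_{\sigma_p}$ added when $p=p'$
is even. By 1.1(a,b), modulo the $C_w$ with $\af(w)\ge2$, the $D_{p,p'}$ form a
chain in $p$ for the left action and a chain in $p'$ for the right action. A
chain is determined by its term of index $1$, and $D_{1,1}=C_s$. Since
$(f_{-p})$ is also a chain, Proposition 3.2(ii) gives
\begin{equation}\label{FU}
F_U(D_{p,p'})=f_p\ot f_{-p'}+f_{-p}\ot f_{p'} .
\end{equation}

(i) From $C_{rt}\k_1=(\xi+z)\k_0$ we get $G(\k_0,\k_1)=\xi+z$, and so
$G(\k_1,\k_1)=\xi(\xi+z)$. By 2(c), $F_2(C_s)=\k_1\ot\k_1/(\xi+z)$. At
$\xi=-z$ the $\ell_p$ form a chain. Applying the argument above to polar
parts, and using 2(a,b), we obtain
\begin{equation}\label{F2}
F_2(D_{p,p'})=\ell_p\ot\ell_{p'}/(\xi+z).
\end{equation}
Taking the residue gives (i).

(ii) By Lemma 2.2, $F_0(C_{rt})$ has poles only at $-\ep a$ and $-\ep b$, with
residues proportional to $K_0^\ep\ot K_0^\ep$. Its leading term, given by 2(c),
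then forces
$$F_0(C_{rt})=\sum_{\ep=\pm1}\frac{K_0^\ep\ot K_0^\ep}{2(\xi+\ep a)(\xi+\ep b)} .$$
So $\nu=1/(2(\xi+z))$ at the four points of Proposition 3.2(i), and
$M_0(w_{ijn})$ is the sum of $\nu\chi_n(z)K_i^\ep\ot K_j^\ep$ over these
points. By Weyl's formula, $(\chi_k(a)-\chi_k(b))/(a-b)=\Delta(\chi_k)$. Hence
a term $\chi_k(z)$, in an entry with $\pi$ primed indices, contributes
$\frac12(1+(-1)^{\pi+k-1})\Delta(\chi_k)$. The corresponding element of $c_0$
lies in $W$ exactly when $\pi+k-1$ is even.

(iii) We claim that
$\nu=1/(2(\theta^2-\xi^2)(\theta^2-4))$ at the four points of
Proposition 3.2(ii). Let us first sum the residues using these constants.

Under Proposition 3.2(i), the vector $\ell_p$ maps to $\ep f_p$, with $\zeta$
replaced by $\ep$ and $-\xi$ by $z$. Put $T_j(\theta)=\zeta^j+\zeta^{-j}$. By
(\ref{FU}) and (\ref{F2}), a monomial $(-\xi)^k\zeta^{\pm j}$ in
$f_p\ot f_{-p'}$ contributes $0$ if $j+k$ is odd. Otherwise it contributes
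$$\Lambda'_{k,j}=\frac{a^k+b^k}{(a-b)^2}
+\frac1{B^2-A^2}\left(\frac{A^kT_j(B)}{B^2-4}-\frac{B^kT_j(A)}{A^2-4}\right).$$
From (\ref{B2}) we find $\Lambda'_{0,0}=\Lambda'_{1,1}=0$ and
$\Lambda'_{2,0}=1$. Since $T_{j+2}-T_j=(\theta^2-4)\chi_j$, we also have
$$\Lambda'_{k,j+2}-\Lambda'_{k,j}=\frac{A^k\chi_j(B)-B^k\chi_j(A)}{B^2-A^2}.$$
In these variables Weyl's formula reads
$$S_{ix+ky}=\frac{\chi_k(A)\chi_{2i+k+2}(B)-\chi_k(B)\chi_{2i+k+2}(A)}{B^2-A^2}.$$
Induction on $j$ now gives $\Lambda'_{k,j}=\Lambda_{k,j}$.

It remains to prove the claim. By 2(c), $F_0(C_s)=O(\xi^{-3})$. The entries
$(3',3')$ and $(1',3')$ of $F_U(C_s)$ are $2$ and $\theta^2-2=X+1-\xi^2$. So
the vanishing of the coefficients of $\xi^{-1}$ and $\xi^{-2}$ in these two
entries prescribes $\sum\nu_p\xi_p^k$ over the four points, for $0\le k\le3$.
This determines the four constants. The claimed values satisfy these
conditions. Indeed, the coefficients of $\xi^{-1}$ are $\Lambda_{0,0}=0$ and
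$\Lambda_{0,2}=0$, and in those of $\xi^{-2}$ opposite poles
cancel.\hfill$\Box$

\noindent{\bf Remark 5.2} We have $r(stsr)^n=[4n,0]$ and
$f_{4n}=\zeta^{2n}f_0$. The entry $(4',4')$ in (iii) gives
$$\mu(rst\cdot srsr\cdot tsr,\ r(stsr)^n)=1\qquad(n\ge3).$$
Both elements are minimal in their double cosets under $W_0$, and they lie in
$c_0$ and $c_1$. This contradicts [W1, Remark 8.3(2)]. Part (i) also makes two
small corrections to [W1]. The pairs $(rs,rsrts)$ and $(ts,tsrts)$ should be
added in Theorem 7.2 there, and the element $rtsrt$ should be removed from
Theorem 8.2(iv).

\section{Computing $\mu(u,w)$ for $\af(u)\ne\af(w)$ in type $\tilde G_2$}

Write a dominant weight as $\lambda=(\lambda_1-1)x+(\lambda_2-1)y$, with
$\lambda_1,\lambda_2\ge1$. For a polynomial
$f=\sum_{p,p'\ge1}f_{p,p'}\chi_{p-1}(a)\chi_{p'-1}(b)$ put
\begin{equation}\label{ind}
\mathcal I(f)=\sum_\lambda\big(f_{\lambda_1+2\lambda_2,\,\lambda_1}
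-f_{\lambda_1+\lambda_2,\,\lambda_1+3\lambda_2}
+f_{\lambda_2,\,2\lambda_1+3\lambda_2}\big)S_\lambda .
\end{equation}
This is Dirac induction from $SO_4$ to $G_2$. It kills polynomials which are
odd under $(a,b)\mapsto(-a,-b)$.

\noindent{\bf Lemma 6.1} Let $E=(a-b)(a-b^3+3b)$. Then
$\mathcal I(f)=\sum_{(a,b)\in\Pi}f/(2E)$.

\noindent{\bf Proof.} We may take $f=\chi_{p-1}(a)\chi_{p'-1}(b)$ with $p+p'$
even. Let $\alpha$ be the highest root and $\beta$ the short simple root. The
other positive roots are $(\alpha\pm\beta)/2$ and $(\alpha\pm3\beta)/2$. So the
Weyl denominator is
$\delta=(e^{\alpha/2}-e^{-\alpha/2})(e^{\beta/2}-e^{-\beta/2})E$. The sum over
$\Pi$ is therefore
$\delta^{-1}\sum_{w\in W_0}(-1)^{l(w)}e^{w(p\alpha+p'\beta)/2}$. The three pairs
$(p,p')$ in (\ref{ind}) are those for which $(p\alpha+p'\beta)/2$ is conjugate
to $\lambda_1x+\lambda_2y$. The conjugating elements have lengths
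$0,1,2$.\hfill$\Box$

Let $R_i$ be the image of the vector $\ell_i$ of Proposition 3.3(iv) under
$\n_j\mapsto N_j$, $z\mapsto b$. Thus $R_0,\dots,R_5$ are
$$N_1,\quad N_0+N_2,\quad N_1+N_3,\quad N_2+N_4,\quad N_3,\quad bN_0+N_1+N_5 .$$
By inspection, $R_i=K_i$ when $a=b$.

\noindent{\bf Theorem 6.2} (i) For $w_{ijn}\in c_3$ we have
$M_0(w_{ijn})=\mathcal I(\chi_n(b)N_i\ot N_j)$.\\
(ii) For $w_{ijn}\in c_2$ we have $M_3(w_{ijn})=\chi_n(z)\,\ell_i\ot\ell_j$.\\
(iii) For $w_{ijn}\in c_2$ we have
$$M_0(w_{ijn})=\mathcal I\left(\frac{\chi_n(a)K_i\ot K_j-\chi_n(b)R_i\ot R_j}{a-b}\right).$$

\noindent{\bf Proof.} For $(a,b)\in\Pi$, let $\nu$ and $\nu'$ be the constants
of Lemma 2.2 at $\xi=-a$ and $\xi=-b$.

(i) The $C_w$ with $w\in c_3$ kill $V_2$. Hence
$$F_0(C_{w_{ijn}})=\sum_\Pi\frac{\nu\,\chi_n(b)N_i\ot N_j}{\xi+a}.$$
For $w_{000}=rsr$, this is $\xi^{-3}(\m_3\ot\m_3+\m_7\ot\m_7)+O(\xi^{-4})$ by
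2(c). So $\sum_\Pi\nu f$ is $1$ for $f=a^2$, and is $0$ for
$f=1,ab,b,ab^2,a^2b$. By (\ref{ind}), $\mathcal I$ takes the same values.

The functions $1,ab,a^2$ on $\Pi$ are independent, because $ab$ is not constant
and $\mathcal I$ separates $a^2$ from the other two. They span the even
functions, and their products with $b$ span the odd ones. Lemma 6.1 gives
$\nu=1/(2E)$, and (i) follows.

(ii) In $V_3$ we have $C_{rsr}\n_1=\xi(\xi+z)\n_0$ and $\n_1=C_t\n_0$. Hence
$G(\n_1,\n_1)=\xi^2(\xi+z)$, and 2(c) gives
$F_3(C_{rt})=\n_1\ot\n_1/(\xi+z)$.

By Proposition 3.1(iv) there are $h,h'\in\cH$ with $h\k_0=\chi_n(z)\k_i$ and
$h'\k_0=\k_j$. Then $C_{w_{ijn}}-hC_{rt}h'^\flat$ is a combination of the $C_u$
with $u\in c_3\cup c_0$, and on these $F_3$ has no poles. By 2(a,b) and
Proposition 3.3(iv),
$$F_3(C_{w_{ijn}})=\chi_n(z)\,\ell_i\ot\ell_j/(\xi+z).$$
Taking the residue gives (ii).

(iii) The last formula and Lemma 2.2 give
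$$F_0(C_{w_{ijn}})=\sum_\Pi\left(\frac{\nu'\chi_n(a)K_i\ot K_j}{\xi+b}
-\frac{\chi_n(b)R_i\ot R_j}{2E(a-b)(\xi+a)}\right).$$
So it suffices to show that $\nu'=1/(2E(a-b))$. By 2(c), the entries $(8,8)$
and $(4,4)$ of $F_0(C_{rt})$ are both $\xi^{-4}+O(\xi^{-5})$. In $K_0\ot K_0$
and in $R_0\ot R_0$ these entries are $1$ and $b^2$. This prescribes
$\sum_\Pi\nu'b^k$ for $0\le k\le5$, which determines $\nu'$.

With the proposed $\nu'$, the coefficients of $\xi^{-k-1}$ in the two entries
are $\mathcal I(\psi_k)$ and $\mathcal I(b^2\psi_k)$, where
$\psi_k=((-b)^k-(-a)^k)/(a-b)$. By (\ref{ind}) both vanish for $k\le2$, and
$$\mathcal I(a^2+ab+b^2)=1,\qquad \mathcal I(a^2b^2+ab^3+b^4)=1-1+1=1.$$
These are the required values.\hfill$\Box$

The remaining cell $c_1$ is finite. It consists of $r$ and the elements
$w=r^\ep w'r^{\ep'}\ne rsr$. Here $\ep,\ep'\in\{0,1\}$, $w'$ is an alternating
word in $s,t$ of length $m$ with $1\le m\le5$, and $r$ occurs only next to $s$.
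Let $\Theta$ be the adjacency operator of the path
$\k_0,\k_1,\k_2,\k_3,\k_4$.

\noindent{\bf Theorem 6.3} We have $M_2(r)=\k_0\ot\k_0+\k_5\ot\k_5$ and
$M_3(r)=M_0(r)=0$. For $w$ as above, let $\sigma$ be the last letter of $w'$.\\
(i) $M_2(w')=\sum_{j:\,\sigma\in\cL_j}\chi_{m-1}(\Theta)\k_j\ot\k_j$. To obtain
$M_2(w)$, replace $\k_1,\k_3$ by $\k_0,\k_5$ in the first factor if $\ep=1$,
and in the second factor if $\ep'=1$.\\
(ii) $M_3(w)$ is $0$, $\n_0\ot\n_{m-1}$ or $\n_{m-1}\ot\n_0$, according as
$(\ep,\ep')$ is $(0,0)$, $(1,0)$ or $(0,1)$. Moreover
\begin{align*}
M_3(rstsr)&=\n_0\ot\n_1+\n_1\ot\n_0+z\,\n_0\ot\n_0,\\
M_3(rststsr)&=\n_0\ot\n_5+\n_5\ot\n_0 .
\end{align*}
(iii) $M_0(w)$ is $\m_{1+\ep}\ot\m_{1+\ep'}$ if $m=5$, and $0$ otherwise.

\noindent{\bf Proof.} By Proposition 2.1(i) we need the coefficient of $\xi$,
$\xi^2$ or $\xi^5$ in the action of $C_w$ on $V_2$, $V_3$ or $V_0$. For $r$ this
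is immediate. Otherwise 1.1(a,b) gives $C_w=C_r^\ep C_{w'}C_r^{\ep'}$. Also
$C_{w'}=\chi_{m-1}(\Theta)C_\sigma$, if $\Theta^k$ is read as $k$ further
multiplications by $C_s$ and $C_t$ in alternation. A generator contributes a
factor $\xi$ only when it acts on a basis vector which has it as a descent.

On $V_2$ and $V_3$, the alternating multiplications act as the adjacency
operator of the path $b_0,\dots,b_4$, and they contribute no $\xi$. On $V_2$
only the rightmost generator can contribute one. This gives (i), since $C_r$
sends $\k_1,\k_3$ to $\k_0,\k_5$ and $C_s$ sends them back. On $V_3$ a further
factor $\xi$ arises only when consecutive letters $r,s$ meet at $\n_0$. With
$\chi_{m-1}(\Theta)\n_0=\n_{m-1}$ and the symmetry of $\Theta$, this gives (ii).

On $V_0$ the alternating multiplications contribute $\xi$ only at $\m_1$. A
term which never meets $\m_1$ has degree at most $3$. Since $r\notin\cL_1$, a
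term which meets $\m_1$ has degree at most $m$. Equality requires that it start
at $\m_{1+\ep'}$ and end at $\m_{1+\ep}$, and its coefficient is then $1$. This
gives (iii).\hfill$\Box$

\section{The largest value of $\mu$}

\noindent{\bf Theorem 7.1} (i) In type $\tilde B_2$ we have $\mu(u,w)\le4$ for
all $u,w$, and
$$\mu(rw_0r,\ r(stsr)^n)=4\qquad(n\ge3).$$
(ii) In type $\tilde G_2$ we have $\mu(u,w)\le20$ for all $u,w$. For
$\lambda=ix+jy$ with $i,j\ge4$,
$$\mu\big(\lambda w_0,\ sts(rtsts)^{2(i+j+2)}\big)=20 .$$

\noindent{\bf Proof.} We use the following standard bound. In the product of an
irreducible character with a character $f$, every multiplicity is at most the
largest weight multiplicity of $f$. With Theorem 4.1 it gives $\mu\le3$ inside
each cell.

(i) Parts (i) and (ii) of Theorem 5.1 give values at most $2$. In part (iii),
each entry of $f_p\ot f_{-p'}$ is a sum of at most four monomials, and each
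$\Lambda_{k,j}$ is multiplicity free. So $\mu\le4$. The entry $(2,2)$ of
$M_0([4n,0])$ is $\Lambda_{0,2n+2}+2\Lambda_{0,2n}+\Lambda_{0,2n-2}$. For
$n\ge3$ it contains $S_0$ four times.

(ii) Theorems 6.3 and 6.2(ii) give values at most $2$. In Theorem 6.2(i) all
coefficients $f_{p,p'}$ lie between $0$ and $5$, so the values are at most
$10$. It remains to study Theorem 6.2(iii). Put
$$\Psi(f)=\mathcal I\left(\frac{f(a,b)-f(b,b)}{a-b}\right).$$
Each entry of $M_0(w_{ijn})$ is $\Psi(f)-\Psi(f')$, where $f$ and $f'$ are the
corresponding entries of $\chi_n(a)K_i\ot K_j$ and $\chi_n(b)R_i\ot R_j$. Both
are sums of terms $\chi_{p-1}(a)\chi_{p'-1}(b)$.

For one such term the divided difference is
$$\sum_{0<m<p}\chi_{m-1}(a)\,\chi_{p-m-1}(b)\,\chi_{p'-1}(b).$$
Its image under $\mathcal I$ is zero unless $p+p'$ is odd. Assume this, fix
$\lambda$, and put $k=\lambda_1+\lambda_2$. By the Clebsch--Gordan rule, the
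three coefficients in (\ref{ind}) are the indicator functions of
\begin{gather*}
|p-2k|<p'<p-2\lambda_2,\\
|p-2k-2\lambda_2|<p'<p+2\lambda_2,\\
|p-2k-2\lambda_2|<p'<p+2k .
\end{gather*}
The second condition implies the third. So the multiplicity of $S_\lambda$ in
$\Psi(\chi_{p-1}(a)\chi_{p'-1}(b))$ is $1$ if
\begin{equation}\label{reg}
2\lambda_2<p-p'<2k<p+p'\quad\text{or}\quad 2\lambda_2<p'-p<2k<p+p'-2\lambda_2,
\end{equation}
and is $0$ otherwise. In either case of (\ref{reg}), $\chi_{2k-1}$ occurs in
$\chi_{p-1}\chi_{p'-1}$. Hence $\Psi(f')$ has nonnegative multiplicities, and
the multiplicity of $S_\lambda$ in $\Psi(f)$ is at most that of
$\chi_{2k-1}(b)$ in $f(b,b)$.

Now $f(b,b)$ is zero, or is $\chi_n(b)$ times a product of two of
$$1,\quad b,\quad 2b,\quad b^2-1,\quad b^2+1,\quad b^3 .$$
After a shift, the weight multiplicities of each of these are bounded by
$1,3,3,1$. So those of the product are at most $\binom63=20$. Thus $\mu\le20$.

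Finally let $\lambda_1,\lambda_2\ge5$ and $n=2k-1$. Take
$w=w_{33n}=sts(rtsts)^{2k}$ and the entry $(1,1)$. Then
$$f=\chi_n(a)(a\chi_2(b)+b)^2,\qquad f'=\chi_n(b)(\chi_3(b)+a+b)^2 .$$
The terms of $f'$ have $p<p'$ and $p+p'\le2k+9<2k+2\lambda_2$, so none of them
satisfies (\ref{reg}). The terms of $f$ have $p-p'\ge2k-7>2\lambda_2$. So such
a term contributes exactly when $\chi_{2k-1}$ occurs in
$\chi_{p-1}\chi_{p'-1}$. Therefore $\tilde\mu(\lambda w_0,w)$ is the
multiplicity of $\chi_n(b)$ in $\chi_n(b)b^6$, which is $20$. Since
$l(\lambda w_0)<l(w)$, this is $\mu(\lambda w_0,w)$.\hfill$\Box$

\end{document}
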